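\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Poin}{Poin}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
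\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Cohomology of elliptic arrangements]{Logarithmic forms and the cohomology algebra\\ of elliptic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology of the complement of an elliptic arrangement in $E^d$ whose defining characters do not lie on a cubic hypersurface. Nothing is assumed about the way the members of the arrangement intersect. The complex cohomology algebra is recovered from the algebra of logarithmic forms, and all Betti and Hodge numbers are given by closed formulas in the characteristic polynomial of the poset of layers. The statement fails if ``cubic'' is replaced by ``quadric''. We also prove a version for arrangements defined by complex multiplications.

The proof uses Kostant's theorem for a Kac--Moody algebra extending $G_2$.
\end{abstract}

\maketitle
\tableofcontents

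\section{Introduction}

Hyperplane, toric and elliptic arrangements are built in the same way from the three kinds of one-dimensional connected complex algebraic groups: $\C$, $\C^*$ and the elliptic curves. In the first two cases the cohomology of the complement is known completely. In the third case even the Betti numbers have resisted computation. In this paper we determine the cohomology of all elliptic arrangements whose characters satisfy one condition of degree three, the same in every dimension.

\subsection{Hyperplane and toric arrangements}
Let $M$ be the complement of an arrangement in a group of dimension $d$. A \emph{layer} is a connected component of an intersection of members of the arrangement. Write $N_c$ for the sum of the absolute values of the M\"obius function over the layers of codimension $c$. Up to sign, the $N_c$ are the coefficients of the characteristic polynomial of the poset of layers.

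For hyperplanes, Brieskorn \cite{Bri} proved that $H^*(M)$ is the algebra of logarithmic forms, and Orlik and Solomon \cite{OS} found a presentation of it. The Poincar\'e polynomial is $\sum_c N_ct^c$. For toric arrangements the work of Looijenga \cite{Loo} and of De Concini and Procesi \cite{DP} gives
\begin{equation}\label{eq:toric}
\Poin(M,t)=\sum_{c=0}^d N_c\,t^c\,(1+t)^{d-c}.
\end{equation}
Callegaro, D'Adderio, Delucchi, Migliorini and Pagaria \cite{CDDMP} described the cohomology algebra of every toric arrangement by explicit logarithmic forms and relations. In both cases the Leray spectral sequence of the inclusion of $M$ in the ambient group has no differentials.

\subsection{Elliptic arrangements}
For an elliptic arrangement this spectral sequence has one nonzero differential. Bibby \cite{Bib} and Dupont \cite{Dup} described the resulting differential algebra and proved that it computes $H^*(M)$, extending results of Kriz \cite{Kri} and Totaro \cite{Tot} on configuration spaces. See \cite{BR} for a recent combinatorial treatment. The difficulty is to find the rank of the differential.

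The available results avoid this difficulty or treat special cases. Cohomology with generic local coefficients is understood by \cite{LV,DSY}. Liu, Tran and Yoshinaga \cite{LTY} extend \eqref{eq:toric} to all \emph{non-compact} abelian Lie groups, while for compact groups they obtain the Euler characteristic. For configuration spaces of an elliptic curve, the action of $\SL_2$ was used by Getzler \cite{Get} to compute Euler characteristics of Hodge structures, and by Pagaria \cite{Pag} to determine the order of growth of the Betti numbers. We know of no earlier formula for all the Betti numbers of a general class of elliptic arrangements.

\subsection{Results}
Let $E$ be a complex elliptic curve and $V=H^1(E;\C)$. Put
\begin{equation}\label{eq:pm}
p_m(t)=\sum_{a=0}^m(-1)^a\left[\binom ma\binom{m-2}a-\binom m{a+1}\binom{m-2}{a-1}\right]t^a .
\end{equation}
Here $\binom sa$ is the coefficient of $z^a$ in $(1+z)^s$, for all integers $s$ and $a$. Thus
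\[
p_0=1,\qquad p_1=p_2=1+t,\qquad p_3=1-t^2,\qquad p_4=1-2t-2t^2+t^3 .
\]

\begin{theorem}\label{thm:A}
Let $\A$ be an elliptic arrangement in $E^d$ with characters $\chi_1,\dots,\chi_n\in\Z^d$ and complement $M$. Suppose that no nonzero homogeneous cubic polynomial vanishes at all the $\chi_i$.
\begin{enumerate}
\item The Poincar\'e polynomial of $M$ is
\[
\Poin(M,t)=\sum_{c=0}^dN_c\,t^c\,p_{d-c}(t).
\]
\item For $0\le j\le k$, the Hodge structure $\gr^W_{k+j}H^k(M;\Q)$ is a direct sum of copies of $\Sym^{k-j}H^1(E;\Q)(-j)$. Their number is the integer $h_{k,j}$ given by \eqref{eq:h}.
\item Let $\Omega=\bigoplus\Omega^{p,q}$ be the algebra of logarithmic forms on $M$, where $\Omega^{p,q}$ has degree $p+q$ and weight $p+2q$. There is an isomorphism of algebras
\[
H^*(M;\C)\simeq\bigoplus_{p,q}\Omega^{p,q}\otimes\Sym^pV .
\]
The algebra $\Omega$ is the kernel of the explicit map \eqref{eq:D}.
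\end{enumerate}
\end{theorem}

Part (1) is the elliptic counterpart of \eqref{eq:toric}, and part (3) is the counterpart of Brieskorn's theorem. The arrangement need not be central or unimodular, and its intersections may be arbitrarily degenerate. The hypothesis holds for a general list of $\binom{d+2}3$ characters, and it persists when hypersurfaces are added. In particular every elliptic arrangement is contained in one to which the theorem applies. The degree three cannot be lowered (Example \ref{ex:sharp}). Theorem \ref{thm:B} is the analogue for complex multiplications: there every cohomology class is the sum of a logarithmic form and the conjugate of one.

We do not treat the remaining arrangements, among which are the configuration spaces of $E$. We also do not treat integer coefficients, and we describe the algebra by linear equations rather than by generators and relations.

The proof shows that each irreducible representation of $\GL(V)$ occurs in at most one cohomological degree. The Bibby--Dupont algebra is a retract of a complex assembled from the cochains of some three-step nilpotent Lie algebras. Each of these is compared with a nilradical in a Kac--Moody algebra, whose homology is given by the theorem of Kostant, Garland and Lepowsky \cite{Kos,GL}. The vanishing then comes from a property of inversion sets of roots. Kostant's theorem has been used before to compute Koszul homology, for instance in \cite{SSW}.

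\subsection{Plan}
Section \ref{s:basic} fixes notation and recalls the Bibby--Dupont algebra. Section \ref{s:km} contains the Kac--Moody computation, and Section \ref{s:lie} transfers it to Lie algebras attached to lists of vectors. Theorem \ref{thm:A} is proved in Section \ref{s:main}. Section \ref{s:cm} deals with complex multiplication.

\section{Basic definitions and notations}\label{s:basic}

Cohomology has complex coefficients unless we say otherwise.

\subsection{Elliptic arrangements}
Let $T=E^d$. A vector $\chi\in\Z^d$ defines a homomorphism $T\to E$, whose fibres are connected when $\chi$ is primitive. An \emph{elliptic arrangement} is a set $\A=\{H_1,\dots,H_n\}$ of distinct hypersurfaces $H_i=\chi_i^{-1}(b_i)$, with $\chi_i$ primitive and $b_i\in E$. Its complement is $M=M(\A)$. We regard the $\chi_i$ as vectors in $U=\C^d$.

For a layer $W$, let $U_W\subseteq U$ be the span of the $\chi_i$ with $W\subseteq H_i$. The torus $T$ itself counts as a layer. We have $\dim U_W=\codim W$ and
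\[
H^*(W)=\Lambda\big((U/U_W)\otimes V\big).
\]
The tangent hyperplanes of the $H_i$ containing $W$ form a central arrangement. Let $\OS_W$ be the part of top degree, that is of degree $\codim W$, of its Orlik--Solomon algebra. Its dimension is $|\mu(T,W)|$, so
\[
N_c=\sum_{\codim W=c}\dim\OS_W .
\]

\begin{definition}
A list of vectors in a vector space $U$ is \emph{cubic-free} if no nonzero homogeneous cubic polynomial on $U$ vanishes on the whole list.
\end{definition}

\begin{remark}\label{rem:free}
No nonzero linear or quadratic form vanishes on a cubic-free list, as one sees by multiplying with a monomial. The image of a cubic-free list in any quotient of $U$ is cubic-free. We allow repeated vectors and zero vectors.
\end{remark}

\begin{example}\label{ex:free}
The $\binom{d+2}3$ vectors $\epsilon_i$, $\epsilon_i\pm\epsilon_j$, $\epsilon_i+\epsilon_j+\epsilon_k$, with $i<j<k$, are cubic-free. Indeed, vanishing on the three families kills in turn the coefficients of $z_i^3$, of $z_i^2z_j$ and $z_iz_j^2$, and of $z_iz_jz_k$. The root system $E_8$ is also cubic-free. It is a spherical $7$-design \cite{DGS}, so the square of a real cubic vanishing on it has integral zero over the sphere.
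\end{example}

\subsection{Levels}
Choose a basis $x,y$ of $V$, of Hodge types $(1,0)$ and $(0,1)$, such that $xy$ is the class of a point. The irreducible polynomial representations of $\GL(V)$ are
\[
S_{a,j}=\Sym^{a-j}V\otimes(\det V)^{\otimes j},\qquad a\ge j\ge0 .
\]
The weights of $S_{a,j}$ are the pairs of integers with sum $a+j$ whose entries lie between $j$ and $a$.

\begin{definition}
The \emph{level} of $S_{a,j}$ is $a$. A polynomial representation \emph{has level at least $k$} if all its irreducible constituents do. It is \emph{$c$-divisible} if both entries of each of its weights are at least $c$.
\end{definition}

We use the same words for representations built from $V^*$, so both notions are preserved by duality. All our representations are finite-dimensional in each polynomial degree.

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item If $R$ has level at least $k$ and $R'$ is $c$-divisible, then $R\otimes R'$ has level at least $k+c$.
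\item Let $\mathfrak a$ be a Lie algebra concentrated in positive polynomial degrees, and let $R$ be an $\mathfrak a$-module, both with compatible polynomial actions. Then every constituent of $H_p(\mathfrak a;R)$ occurs in $H_p(\mathfrak a)\otimes R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $R'$ as $\det^{\otimes c}$ times a polynomial representation. By the Clebsch--Gordan rule, tensoring with a polynomial representation does not lower the level. For (2), filter $R$ by polynomial degree. The action of $\mathfrak a$ on the graded pieces is trivial, and the filtration of the chain complex is finite in each polynomial degree.
\end{proof}

\subsection{The Bibby--Dupont algebra}\label{ss:model}
Set
\[
\bA=\bigoplus_W H^*(W)(-\codim W)\otimes\OS_W ,
\]
where $H^p(W)\otimes \OS_W$ has degree $p+\codim W$. The product is given by restriction of cohomology classes and by the Orlik--Solomon product. On the summand of $W$, the differential is, up to signs, the sum over the layers $W'\supset W$ of dimension $\dim W+1$ of the maps
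\[
(\text{Gysin map of } W\subset W')\otimes\partial_{W,W'} .
\]
Here $\partial_{W,W'}\colon\OS_W\to\OS_{W'}$ is the component of the Orlik--Solomon boundary.

\begin{theorem}[\cite{Bib,Dup}]\label{thm:BD}
$\bA$ is a graded-commutative differential algebra. It is defined over $\Q$, and $H^*(\bA)\simeq\gr^WH^*(M)$ as algebras and as Hodge structures.
\end{theorem}

By Deligne's splitting, $H^*(M)\simeq\gr^WH^*(M)$ as complex algebras. The subspace $F^kH^k(M)$ is the space of \emph{logarithmic $k$-forms}, that is, of holomorphic forms with logarithmic poles on a normal crossing compactification \cite{Del}.

Let $\chi_{W,W'}\in U/U_{W'}$ be the primitive character of $W'$ which is constant on $W$. It is unique up to sign. The Gysin map of $W\subset W'$ lifts a class to $W'$ and multiplies it by
\[
(\chi_{W,W'}\otimes x)(\chi_{W,W'}\otimes y).
\]
Therefore, if we identify the Tate twist $(-1)$ with $\det V$, the group $\GL(V)$ acts on $\bA$ by automorphisms of differential algebras. This action is defined over $\Q$, and its weights are the Hodge types.

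The summand of $T$ is the subalgebra $\Lambda=\Lambda(U\otimes V)$, on which the differential vanishes. Put $\xi_i=\chi_i\otimes x$ and $\eta_i=\chi_i\otimes y$. A suitable generator $e_i\in\bA^1$ of $\OS_{H_i}$ satisfies
\begin{equation}\label{eq:ei}
\dd e_i=\xi_i\eta_i,\qquad \xi_ie_i=\eta_ie_i=0 .
\end{equation}

\section{A Kac--Moody computation}\label{s:km}

In this section $U$ is any vector space of finite dimension $m$. Let $L=\bigoplus_{j\ge1}L_j$ be the free Lie algebra on $V^*$. The representations $L_2$ and $L_3$ are irreducible, of types $(1,1)$ and $(2,1)$. Consider the three-step nilpotent Lie algebra
\[
\fp=\bigoplus_{j=1}^3\Sym^j(U^*)\otimes L_j .
\]
Its bracket multiplies the polynomials, takes the bracket in $L$, and discards terms of degree at least four. Our goal is the following statement.

\begin{proposition}\label{prop:p}
$H_k(\fp)$ has level at least $k$.
\end{proposition}

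There is nothing to prove for $m=0$, so assume $m\ge1$.

\subsection{Kostant's theorem}\label{ss:kostant}
Consider a symmetrizable Kac--Moody algebra and a set of simple roots spanning a subsystem of finite type. Let $\fn$ be the sum of the positive root spaces outside this subsystem. It is a module over the corresponding Levi subalgebra, and it is generated as a Lie algebra by the Levi submodules containing the omitted simple root vectors.

For an element $w$ of the Weyl group, let $\Phi_w$ be the set of positive roots $\beta$ such that $w^{-1}\beta$ is negative. It consists of $\ell(w)$ real roots. Both $\Phi_w$ and its complement in the set of positive roots are \emph{closed}: they contain every root which is a sum of two of their elements.

\begin{theorem}[\cite{Kos,GL}, {\cite[Ch.~III]{Kum}}]\label{thm:GL}
$H_k(\fn)$ is a direct sum of irreducible modules over the Levi subalgebra. There is one for each $w$ of length $k$ such that $\Phi_w$ consists of roots of $\fn$, and its lowest weight is $\sum_{\beta\in\Phi_w}\beta$.
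\end{theorem}

We also use the following standard fact. Suppose that deleting the simple root $\alpha$ leaves a diagram of finite type. Then the root spaces in which $\alpha$ has coefficient one add up to the irreducible module of lowest weight $\alpha$ over the corresponding Levi subalgebra. Indeed, this module is integrable and is generated by a lowest weight vector.

\subsection{An extension of $G_2$}
Take simple roots $\alpha_0,\alpha_1,\dots,\alpha_m$, where $\alpha_1,\dots,\alpha_m$ form a chain of type $A_m$, where
\[
\langle\alpha_0,\alpha_1^\vee\rangle=-3,\qquad\langle\alpha_1,\alpha_0^\vee\rangle=-1,
\]
and where $\alpha_0$ is orthogonal to $\alpha_2,\dots,\alpha_m$. The diagram is a tree, so the Cartan matrix is symmetrizable. For $m=1$ it is that of $G_2$.

Let $\fn$ be the nilradical obtained by omitting $\alpha_1$, graded by the coefficient of $\alpha_1$. The semisimple part of the Levi subalgebra is $\mathfrak{sl}_m\times\mathfrak{sl}_2$. We identify $\fn_1$ with $U^*\otimes V^*$. Its roots are
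\[
\delta_i=\alpha_1+\dots+\alpha_i\qquad\text{and}\qquad\alpha_0+\delta_i\qquad(1\le i\le m).
\]
Since $\fn_1$ generates $\fn$, the Lie algebra $\fn$ is a polynomial representation of $\GL(V^*)$. A root in which $\alpha_0$ and $\alpha_1$ have coefficients $a$ and $j$ has weight $(a,j-a)$.

\begin{lemma}\label{lem:n}
The ideal $\fk=\fn_{\ge4}$ is $2$-divisible, and $\fn/\fk\simeq\fp$.
\end{lemma}
\begin{proof}
The roots of $\fn$ not involving $\alpha_0$ lie in the subsystem $A_m$, so they are the $\delta_i$. The root spaces in which $\alpha_0$ has coefficient one form the $\mathfrak{sl}_{m+1}$-module $\Sym^3\C^{m+1}$. Its roots are
\begin{equation}\label{eq:roots}
\alpha_0+\delta_{i_1}+\dots+\delta_{i_j},\qquad 0\le j\le3 .
\end{equation}
Let $j\ge2$. It follows that the weight $(0,j)$ does not occur in $\fn_j$. The space of weight $(1,j-1)$ is $\Sym^jU^*$ for $j\le3$, and is zero for $j\ge4$. The set of weights is symmetric, so $\fk$ is $2$-divisible. Moreover $\fn_j\simeq\Sym^jU^*\otimes L_j$ for $j=2,3$.

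Both $\fn/\fk$ and $\fp$ are equivariant quotients of the free Lie algebra on $U^*\otimes V^*$. In the part of degree $j$ of that free Lie algebra, the multiplicity space of $\Sym^jU^*$ is $L_j$. So for $j\le3$ the irreducible representation $\Sym^jU^*\otimes L_j$ occurs there exactly once. The two quotient maps therefore have the same kernel.
\end{proof}

\begin{lemma}\label{lem:Hn}
$H_k(\fn)$ has level at least $k$.
\end{lemma}
\begin{proof}
Let $w$ be as in Theorem \ref{thm:GL}. Call the second entry of the weight of a root its \emph{height}. It suffices to show that the heights of the $k$ roots in $\Phi_w$ add up to at least $k$.

Heights are nonnegative on $\fn$. By the symmetry of the weights, the only roots of $\fn$ of height zero are the $\alpha_0+\delta_i$. Suppose that $\alpha_0+\delta_i\in\Phi_w$. The complement of $\Phi_w$ is closed and contains $\alpha_0$, so $\delta_i\in\Phi_w$. By \eqref{eq:roots}, $\alpha_0+2\delta_i$ and $\alpha_0+3\delta_i$ are roots. Since $\Phi_w$ is closed, it contains both of them. The root $\alpha_0+3\delta_i$ has height two. Thus $\Phi_w$ has at least as many roots of height two as of height zero.
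\end{proof}

The root $\alpha_0+3\delta_i$ is the reason for the degree three in Theorem \ref{thm:A}.

\begin{proof}[Proof of Proposition \ref{prop:p}]
We argue by induction on $k$, using the Hochschild--Serre spectral sequence \cite{HS}
\[
E^2_{p,q}=H_p(\fp;H_q(\fk))\Longrightarrow H_{p+q}(\fn).
\]
A constituent of $H_k(\fp)=E^2_{k,0}$ either survives to $H_k(\fn)$, or is mapped injectively by a differential to $E^s_{k-s,s-1}$ for some $s\ge2$. In the first case it has level at least $k$ by Lemma \ref{lem:Hn}. In the second case it occurs in
\[
H_{k-s}(\fp)\otimes\Lambda^{s-1}\fk
\]
by Lemma \ref{lem:level}(2). The second factor is $2(s-1)$-divisible by Lemma \ref{lem:n}. By induction and Lemma \ref{lem:level}(1), the level is at least $(k-s)+2(s-1)\ge k$.
\end{proof}

\section{The Lie algebra of a list of vectors}\label{s:lie}

Let $\ell=(\ell_1,\dots,\ell_n)$ be a list of vectors spanning $U$. Put $\xi_i=\ell_i\otimes x$ and $\eta_i=\ell_i\otimes y$.

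\begin{definition}
Let $\bC(\ell)$ be the exterior algebra on $U\otimes V$ and on further generators $t_i,t_i',t_i''$, for $1\le i\le n$, all of degree one. Its differential vanishes on $U\otimes V$ and satisfies
\begin{equation}\label{eq:C}
\dd t_i=\xi_i\eta_i,\qquad\dd t_i'=\xi_it_i,\qquad\dd t_i''=\eta_it_i .
\end{equation}
The group $\GL(V)$ acts on $\C t_i$ as on $\det V$, and on $\langle t_i',t_i''\rangle$ as on $V\otimes\det V$.
\end{definition}

\begin{proposition}\label{prop:C}
If $\ell$ is cubic-free, then $H^k(\bC(\ell))$ has level at least $k$.
\end{proposition}
\begin{proof}
The map $u\otimes v\mapsto(u(\ell_i)v)_i$ embeds $U^*\otimes V^*$ in $L_1^{\oplus n}$. Consider the Lie subalgebra
\[
\fg=(U^*\otimes V^*)\oplus L_2^{\oplus n}\oplus L_3^{\oplus n}\ \subseteq\ (L/L_{\ge4})^{\oplus n}.
\]
Let $X,Y$ be the basis dual to $x,y$. On the $i$-th component, take as coordinates the coefficients of
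\[
X,\quad Y,\quad -[X,Y],\quad[X,[X,Y]],\quad[Y,[X,Y]] ,
\]
and call them $\xi_i,\eta_i,t_i,t_i',t_i''$. This identifies the Chevalley--Eilenberg cochain complex of $\fg$ with $\bC(\ell)$. So we have to show that $H_k(\fg)$ has level at least $k$.

Evaluation of polynomials at the vectors $\ell_i$ is an equivariant homomorphism of Lie algebras $\fp\to\fg$. It is injective by Remark \ref{rem:free}, and it is bijective in degree one. Hence $\fg/\fp$ is a quotient of $L_2^{\oplus n}\oplus L_3^{\oplus n}$, and so it is $1$-divisible. The Hochschild--Serre spectral sequence of the subalgebra $\fp\subseteq\fg$ has the form
\[
H_p\big(\fp;\Lambda^q(\fg/\fp)\big)\Longrightarrow H_{p+q}(\fg).
\]
By Proposition \ref{prop:p} and Lemma \ref{lem:level}, the left-hand side has level at least $p+q$.
\end{proof}

\section{The cohomology of the complement}\label{s:main}

We return to an elliptic arrangement $\A$ with list of characters $\chi=(\chi_1,\dots,\chi_n)$.

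\subsection{The vanishing theorem}

\begin{theorem}\label{thm:level}
If $\chi$ is cubic-free, then every irreducible constituent of $H^k(\bA)$ has level exactly $k$.
\end{theorem}
\begin{proof}
If $W$ has codimension $c$, the entries of the weights of $H^p(W)\otimes(\det V)^{\otimes c}$ are at most $p+c$. So all constituents of $\bA^k$ have level at most $k$.

For the opposite inequality, compare \eqref{eq:ei} with \eqref{eq:C}. The identity of $\Lambda$ extends to an equivariant map of differential algebras
\[
\rho\colon\bC(\chi)\to\bA,\qquad\rho(t_i)=e_i,\quad\rho(t_i')=\rho(t_i'')=0 .
\]
The composition of the equivariant maps of complexes
\[
\bA\longrightarrow\bA\otimes_\Lambda\bC(\chi)\longrightarrow\bA,\qquad a\mapsto a\otimes1,\quad a\otimes f\mapsto a\,\rho(f),
\]
is the identity. It is therefore enough to show that the $k$-th cohomology of the middle complex has level at least $k$.

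The differential of $\bA$ lowers the codimension of layers by one. So the summands of the layers of codimension at most $c$ form a differential $\Lambda$-submodule of $\bA$. Since $\bC(\chi)$ is free over $\Lambda$, we get a finite filtration of $\bA\otimes_\Lambda\bC(\chi)$. Let $\chi^W$ be the image of the list $\chi$ in $U/U_W$. By \eqref{eq:C} we have $H^*(W)\otimes_\Lambda\bC(\chi)=\bC(\chi^W)$. Hence the $c$-th graded piece of the filtration is
\[
\bigoplus_{\codim W=c}\OS_W\otimes(\det V)^{\otimes c}\otimes\bC(\chi^W),
\]
with cohomological degrees raised by $c$. Every list $\chi^W$ is cubic-free by Remark \ref{rem:free}. By Proposition \ref{prop:C}, the $k$-th cohomology of this graded piece has level at least $(k-c)+c=k$.
\end{proof}

\subsection{Betti and Hodge numbers}
The multiplicity of $S_{a,j}$ in $\Lambda(\C^m\otimes V)$ is the dimension of the weight space $(a,j)$ minus that of the weight space $(a+1,j-1)$. It equals
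\[
D(m;a,j)=\binom ma\binom mj-\binom m{a+1}\binom m{j-1}.
\]
For $0\le j\le k$ we define
\begin{equation}\label{eq:h}
h_{k,j}=\sum_{c=0}^{\min(j,d)}(-1)^{j-c}\,N_c\,D(d-c;\,k-c,\,j-c).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}, parts (1) and (2)]
Consider the $S_{k,j}$-isotypic part of the complex $\bA$. A layer $W$ of codimension $c\le j$ contributes $\dim\OS_W\cdot D(d-c;k-c,j-c)$ copies of $S_{k,j}$, all in degree $k+j-c$. Layers of codimension greater than $j$ contribute nothing. By Theorem \ref{thm:level}, this part of $\bA$ has cohomology only in degree $k$. Taking its Euler characteristic, we find
\begin{equation}\label{eq:dec}
H^k(\bA)\simeq\bigoplus_{j=0}^kS_{k,j}^{\,\oplus h_{k,j}} .
\end{equation}
The representation $S_{k,j}$ is the Hodge structure $\Sym^{k-j}H^1(E)(-j)$, of weight $k+j$. Together with Theorem \ref{thm:BD}, this proves (2).

By \eqref{eq:dec}, the $k$-th Betti number is $\sum_j(k-j+1)h_{k,j}$. Substituting \eqref{eq:h}, we can write it as $\sum_cN_c\,\gamma(d-c,k-c)$, where
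\[
\gamma(m,a)=\sum_{j=0}^a(-1)^j(a-j+1)\,D(m;a,j).
\]
Extracting coefficients from the product of $(1-z)^m$ and $(1-z)^{-2}$ gives
\begin{align*}
\sum_{j=0}^a(-1)^j(a-j+1)\binom mj&=(-1)^a\binom{m-2}a,\\
\sum_{j=0}^a(-1)^j(a-j+1)\binom m{j-1}&=(-1)^a\binom{m-2}{a-1}.
\end{align*}
Hence $\gamma(m,a)$ is the coefficient of $t^a$ in \eqref{eq:pm}, and (1) follows.
\end{proof}

\begin{example}
For $d=3$ and $n$ hypersurfaces with cubic-free characters we get
\[
\Poin(M,t)=1+nt+(n+N_2-1)t^2+(N_2+N_3)t^3 .
\]
Take the ten characters of Example \ref{ex:free}, with generic $b_i$, so that the divisor has normal crossings. The three pairs $\{\epsilon_i+\epsilon_j,\epsilon_i-\epsilon_j\}$ give intersections with four components, and the other $42$ pairs give connected intersections. So $N_2=54$. Three hypersurfaces meet in $\det^2$ points, where $\det$ is the determinant of their characters. By the Cauchy--Binet formula, $N_3=\det\big(\sum_i\chi_i\chi_i^{\mathsf T}\big)=200$. Thus
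\[
\Poin(M,t)=1+10t+63t^2+254t^3 .
\]
\end{example}

\begin{example}\label{ex:sharp}
Let $\B$ be the central arrangement in $E^3$ with the six characters $\epsilon_i$ and $\epsilon_i-\epsilon_j$. Its complement is the configuration space of four points on $E$ modulo translations. No nonzero quadratic form vanishes on these characters. We have $(N_0,N_1,N_2,N_3)=(1,6,11,6)$, so
\[
h_{2,2}=6-6\cdot3+11=-1 .
\]
Hence $S_{2,2}$ must occur in an odd degree, namely in $H^3$. So Theorems \ref{thm:level} and \ref{thm:A} become false if cubics are replaced by quadrics.
\end{example}

The short exact sequences of deletion and restriction, familiar from hyperplane and toric arrangements, also hold in our situation. For a hypersurface $H=\chi_0^{-1}(b_0)$ not in $\A$, with $\chi_0$ primitive, let $\A^H$ be the arrangement in $H\simeq E^{d-1}$ formed by the components of the intersections $H\cap H_i$.

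\begin{corollary}
If the characters of $\A$ are cubic-free, then for all $k$ the Gysin sequence gives an exact sequence
\[
0\to H^k(M(\A))\to H^k(M(\A\cup\{H\}))\to H^{k-1}(M(\A^H))(-1)\to0 .
\]
\end{corollary}
\begin{proof}
The characters of $\A\cup\{H\}$ are cubic-free, and so are those of $\A^H$ by Remark \ref{rem:free}. Deletion and restriction for the local hyperplane arrangements give
\[
N_c(\A\cup\{H\})=N_c(\A)+N_{c-1}(\A^H).
\]
By Theorem \ref{thm:A}(1), the dimension of the middle term is the sum of the dimensions of the outer terms. So all connecting maps of the Gysin sequence vanish.
\end{proof}

\subsection{The algebra structure}
Let $\Omega^{p,q}\subseteq H^{p+q}(\bA)$ be the subspace of Hodge type $(p+q,q)$. Under the identifications of \S\ref{ss:model}, the sum $\Omega=\bigoplus\Omega^{p,q}$ is the algebra $\bigoplus_kF^kH^k(M)$ of logarithmic forms.

The part of $\bA^{p+q}$ of type $(p+q,q)$ is $\bigoplus_{\codim W=q}\Lambda^p(U/U_W)\otimes\OS_W$, and this type does not occur in lower degrees. So $\Omega$ is a subalgebra of $\bigoplus_W\Lambda(U/U_W)\otimes\OS_W$. The latter has the same shape as the associated graded of the cohomology of a toric arrangement \cite{DP,CDDMP}. Writing out the differential, we see that $\Omega^{p,q}$ is the kernel of
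\begin{equation}\label{eq:D}
\begin{aligned}
\bigoplus_{\codim W=q}\Lambda^p(U/U_W)\otimes\OS_W&\longrightarrow\bigoplus_{\codim W'=q-1}\Lambda^{p+1}(U/U_{W'})\otimes(U/U_{W'})\otimes\OS_{W'},\\
\alpha\otimes e&\longmapsto\sum_{W'\supset W}(\chi_{W,W'}\wedge\alpha)\otimes\chi_{W,W'}\otimes\partial_{W,W'}e .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}, part (3)]
By \eqref{eq:dec}, the part of $H^{p+q}(\bA)$ of weight $p+2q$ is a sum of copies of $S_{p+q,q}$, and $\Omega^{p,q}$ is its space of highest weight vectors. So there is a unique $\SL(V)$-equivariant isomorphism
\[
\bigoplus_{p,q}\Omega^{p,q}\otimes\Sym^pV\longrightarrow H^*(\bA),\qquad\omega\otimes x^p\mapsto\omega .
\]
Let $\omega\in\Omega^{p,q}$ and $\omega'\in\Omega^{p',q'}$. Multiplication in $H^*(\bA)$ maps $(\omega\otimes\Sym^pV)\otimes(\omega'\otimes\Sym^{p'}V)$ equivariantly to the part of degree $p+p'+q+q'$ and weight $p+p'+2(q+q')$. This part is a sum of copies of $\Sym^{p+p'}V$. So the map factors through the product $\Sym^pV\otimes\Sym^{p'}V\to\Sym^{p+p'}V$, and it is determined by its value $\omega\omega'$ on the highest weight vector. In other words,
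\[
(\omega\otimes f)(\omega'\otimes f')=\omega\omega'\otimes ff' .\qedhere
\]
\end{proof}

\section{Complex multiplication}\label{s:cm}

Now let $T$ be any abelian variety of dimension $d$. Let $\A=\{H_1,\dots,H_n\}$ consist of translates of abelian subvarieties of codimension one. Put $U=H^{1,0}(T)$, and choose nonzero $\ell_i\in U$ vanishing on $H_i$. Layers, the spaces $U_W$ and $\OS_W$, and the numbers $N_c$ are defined as before. Set
\[
p_m^{\mathrm{cm}}(t)=\sum_{a=0}^m(-1)^a\binom ma\left[\binom ma-2\binom{m-1}{a-1}\right]t^a .
\]

\begin{theorem}\label{thm:B}
Suppose that no nonzero polynomial of bidegree $(2,1)$ on $U\times\overline U$ vanishes at all the points $(\ell_i,\overline\ell_i)$. Then $H^k(M)=F^kH^k(M)+\overline{F^kH^k(M)}$ for all $k$, and
\[
\Poin(M,t)=\sum_{c=0}^dN_c\,t^c\,p^{\mathrm{cm}}_{d-c}(t).
\]
\end{theorem}

If $T=E^d$ and $E$ has complex multiplication, the points $(\ell,\overline\ell)$ coming from $\operatorname{Hom}(T,E)$ are Zariski dense in $U\times\overline U$. So every arrangement in such a $T$ is contained in one which satisfies the hypothesis.

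\begin{proof}
The algebra $\bA$ and Theorem \ref{thm:BD} are available for such arrangements \cite{Dup}. Now $H^*(W)$ is the exterior algebra on $U/U_W\oplus\overline U/\overline U_W$. We replace $\GL(V)$ by the torus $(\C^*)^2$, acting through the Hodge bidegree. The level of the character $(a,a')$ is $\max(a,a')$, and Lemma \ref{lem:level} remains true. The relations \eqref{eq:ei} hold with $\xi_i=\ell_i$ and $\eta_i=\overline\ell_i$, after rescaling $e_i$.

Let $L_{a,a'}$ be the part of bidegree $(a,a')$ of the free Lie algebra on $X,Y$. For a space $U$ of dimension $m\geq1$, the role of $\fp$ is played by
\[
\fp^{\mathrm{cm}}=\bigoplus_{a+a'\le3}\Sym^aU^*\otimes\Sym^{a'}\overline U^*\otimes L_{a,a'} .
\]
Its bidegrees are $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$ and $(1,2)$. We first prove the analogues of Lemmas \ref{lem:n} and \ref{lem:Hn}.

Take two chains of simple roots $\beta_1,\dots,\beta_m$ and $\beta_1',\dots,\beta_m'$ of type $A_m$, joined only by
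\[
\langle\beta_1,\beta_1'^{\vee}\rangle=\langle\beta_1',\beta_1^{\vee}\rangle=-2 .
\]
The Cartan matrix is symmetric. Let $\fn$ be the nilradical obtained by omitting $\beta_1$ and $\beta_1'$, bigraded by their coefficients. Put $\delta_i=\beta_1+\dots+\beta_i$ and $\delta_j'=\beta'_1+\dots+\beta'_j$. These are the only roots of $\fn$ whose bidegree has a zero entry, and we identify their root spaces with $U^*$ and $\overline U^*$.

By the fact recalled in \S\ref{ss:kostant}, the root spaces in which $\beta_1'$ has coefficient one form the module $\Sym^2\C^{m+1}\otimes\C^m$. So $\fn_{a,1}$ is $\Sym^aU^*\otimes\overline U^*$ for $a\le2$, and is zero for $a\ge3$. The symmetric statement holds for $\fn_{1,a}$. Hence $\fn_{\ge4}$ is $2$-divisible. Each of the nonzero bigraded pieces of $\fn$ of total degree at most three is irreducible, and occurs once in the free Lie algebra on $U^*\oplus\overline U^*$. As in Lemma \ref{lem:n}, it follows that $\fn/\fn_{\ge4}\simeq\fp^{\mathrm{cm}}$.

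Each sum $\delta_i+\delta_j'$ is a root of norm $2+2-4=0$, so it is imaginary. A set $\Phi_w$ is closed and consists of real roots, so it cannot contain both some $\delta_i$ and some $\delta_j'$. Suppose that $\Phi_w$ is as in Theorem \ref{thm:GL} and contains no $\delta_j'$. Then each of its $k$ roots has first degree at least one. The other case is symmetric. Thus $H_k(\fn)$ has level at least $k$, and the proof of Proposition \ref{prop:p} gives the same bound for $H_k(\fp^{\mathrm{cm}})$.

The hypothesis of the theorem passes to the quotients $U/U_W$. By multiplication with monomials and by conjugation, it also holds in the other four bidegrees of $\fp^{\mathrm{cm}}$. So evaluation at the points $(\ell_i,\overline\ell_i)$ embeds $\fp^{\mathrm{cm}}$ in $(L/L_{\ge4})^{\oplus n}$. With $U\otimes V$ replaced by $U\oplus\overline U$, the proofs of Proposition \ref{prop:C} and Theorem \ref{thm:level} now apply unchanged.

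We conclude that every Hodge type $(a,a')$ of $H^k(M)$ satisfies $\max(a,a')=k$. So $F^k+\overline{F^k}$ surjects onto every graded piece of the weight filtration, which is the first assertion.

A layer of codimension $c$ contributes to the part of $\bA$ of type $(a,a')$ a space of dimension $\dim\OS_W\binom{d-c}{a-c}\binom{d-c}{a'-c}$, in degree $a+a'-c$. Taking the Euler characteristic of each type, we get $\Poin(M,t)=\sum_cN_ct^cf_{d-c}(t)$, where
\[
f_m(t)=\sum_{a,a'\ge0}(-1)^{\min(a,a')}\binom ma\binom m{a'}t^{\max(a,a')} .
\]
Since $\sum_{a'<a}(-1)^{a'}\binom m{a'}=(-1)^{a-1}\binom{m-1}{a-1}$, we have $f_m=p_m^{\mathrm{cm}}$.
\end{proof}

\end{document}
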